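\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools,stmaryrd}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Pic}{Pic}
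\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Well-poised GIT and Chow quotients]{Sharp criteria for the well-poised property under GIT and Chow quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An embedded variety is well-poised if its initial ideal is prime at every point of its tropical variety. Cummings and Manon showed that this property descends to GIT quotients by quasi-tori, under normality and finiteness hypotheses, and they gave conditions for lifting it from the base of a $T$-variety. We replace both results by equivalences which hold without those hypotheses. We then show that descent extends to Chow quotients exactly in complexity at most one. Indeed, a very general quartic del Pezzo surface has no well-poised embedding at all, although it is the normalized Chow quotient of a smooth well-poised fourfold. We also answer a question of Cummings and Manon: the Gibney--Maclagan ideal of $\Mb_{0,n}$ is well-poised if and only if $n\le5$. For $n\ge6$, no embedding of $\Mb_{0,n}$ by boundary sections is well-poised, whatever the polarization.
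\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns varieties all of whose tropical degenerations remain reduced and irreducible. We work over $\Cc$. Varieties are irreducible, and an embedded variety is assumed to meet the torus of the ambient space. For $X=V(I)\subseteq\Aa^n$ and $w\in\Rr^n$, the initial ideal $\ini_w(I)$ is spanned by the parts of lowest $w$-weight of the elements of $I$. The weights for which it is free of monomials form the tropical variety $\Trop(I)$ (see \cite{MS}).

\begin{definition}
The ideal $I$, or the embedding of $X$, is \emph{well-poised} if $\ini_w(I)$ is prime for all $w\in\Trop(I)$. A projective embedding is well-poised if its affine cone is.
\end{definition}

The notion is due to Ilten and Manon \cite{IM}, who found well-poised embeddings of normal rational affine $T$-varieties of complexity one. Another basic example is the Pl\"ucker embedding of $\mathrm{Gr}(2,n)$ \cite{SS}. Each maximal tropical cone of a well-poised variety gives a toric degeneration and a valuation with a finite Khovanskii basis \cite{KM}.

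Cummings and Manon \cite[Theorem 1.2]{CM} proved that the GIT quotients of a well-poised variety by a quasi-torus have well-poised embeddings, provided that the variety is normal, its invariant functions are constant, and its weight spaces have finite dimension. (We use the numbering of the arXiv version.) In Section \ref{sec-git} we remove these assumptions and prove a converse. If $A$ is the coordinate ring of $X$ and $\alpha$ is a character, we write
\[
A^{(\alpha)}=\bigoplus_{k\ge0}A_{k\alpha}t^k,\qquad X\sslash_\alpha H=\Proj A^{(\alpha)},
\]
and we present $A^{(\alpha)}$ by generators of the monoid of monomials $x^at^k$ with $\deg x^a=k\alpha$.

\begin{theorem}\label{thm-A}
Let a quasi-torus $H$ act diagonally on $\Aa^n$, preserving a variety $X$. If $X$ is well-poised, then $A^{(\alpha)}$ is well-poised for every character $\alpha$. If $H$ is a torus, the converse holds as well.
\end{theorem}

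The converse fails for disconnected $H$ (Example \ref{ex-quadric}). The closest earlier statement in that direction is due to Ilten and Wrobel \cite[Theorem 1.1]{IW}, who test the finite generation of a single value semigroup on GIT quotients.

Section \ref{sec-lift} treats the passage from a base $Y\subseteq\Pp^m$ to the semi-canonically embedded $T$-variety $X(\D)$ of a polyhedral divisor $\D=\sum_i\Delta_i\otimes H_i|_Y$, where the $H_i$ are the coordinate hyperplanes. In \cite[Theorem 1.4]{CM}, prime cones are lifted under a condition on the degrees of a Gr\"obner basis, and this condition is checked for linear spaces and for $\mathrm{Gr}(2,n)$. We give a criterion which is necessary and sufficient, and which involves no choice of generators.

\begin{theorem}\label{thm-B}
Let $Y=V(I)\subseteq\Pp^m$, and put $d(u)=\sum_i\lfloor\Delta_i(u)\rfloor$. A weight $w\in\Trop(I)$ lifts to a prime initial ideal of $X(\D)$ if and only if $\ini_w(I)$ agrees with some homogeneous prime ideal in all of the degrees $d(u)$. In particular, $Y$ is well-poised if and only if every semi-canonical embedding over $Y$ is well-poised.
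\end{theorem}

The theorem on arrangement varieties \cite[Theorem 1.5]{CM} is the case of a linear space $Y$.

The base of a general $T$-variety is its normalized Chow quotient \cite{AH}, which dominates all of the GIT quotients. One would therefore like Theorem \ref{thm-A} for this quotient too. (The parallel problem for Mori dream spaces is studied in \cite{BHK}.) In Section \ref{sec-chow} we determine the range of complexities in which this is possible.

\begin{theorem}\label{thm-C}
Let a torus act diagonally, with complexity $c$, on a normal well-poised projective variety $X$. If $c\le1$, the normalized Chow quotient has a well-poised embedding. For every $c\ge2$, there is a smooth rational $X$ whose normalized Chow quotient has no well-poised embedding in any projective space. For $c=2$, the quotient can be taken to be a very general del Pezzo surface of degree four.
\end{theorem}

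The best known Chow quotient of a well-poised variety is $\Mb_{0,n}$, the quotient of $\mathrm{Gr}(2,n)$ \cite{Kap}. Gibney and Maclagan \cite[Theorem 1.2]{GM} write it as a GIT quotient of an affine variety $V(I_{\Mb_{0,n}})$, whose coordinates correspond to the boundary divisors. Cummings and Manon ask whether this ideal, or some Veronese of a resulting projective embedding, is well-poised \cite[Question 3.8]{CM}. We answer both questions for all $n$ and all polarizations.

\begin{theorem}\label{thm-D}
For $n\ge4$, the following are equivalent.
\begin{enumerate}
\item The ideal $I_{\Mb_{0,n}}$ is well-poised.
\item Some well-poised projective embedding of $\Mb_{0,n}$ maps $M_{0,n}$ into the torus.
\item $n\le5$.
\end{enumerate}
\end{theorem}

Both negative results rest on one consequence of Theorem \ref{thm-A}. The coordinate strata of a well-poised variety are again well-poised, and the sections vanishing to a given order along a stratum are spanned by monomials. On $\Mb_{0,6}$, we contradict this using the Keel--Vermeire divisors \cite{Ver}. On the del Pezzo surface, we use it to produce infinitely many strata. We do not decide whether $\Mb_{0,n}$ has a well-poised embedding unrelated to its boundary (Question \ref{q-open}).

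\section{Preliminaries}

\subsection{Initial ideals and monomial maps}
We use three standard facts from \cite[Sections 2.4 and 3.2]{MS}.
\begin{enumerate}
\item[(T1)] The tropical variety of the closure of the image of a variety under a monomial map is the image of its tropical variety under the corresponding linear map.
\item[(T2)] If $I$ is prime, every irreducible component of $V(\ini_w(I))$ has dimension $\dim V(I)$. (For inhomogeneous $I$, apply the homogeneous statement to the homogenization.)
\item[(T3)] If $I$ is homogeneous, then $\ini_w(I)$ has the Hilbert function of $I$, and $\ini_{w'}(\ini_w(I))=\ini_{w+\epsilon w'}(I)$ for small $\epsilon>0$.
\end{enumerate}

Let $\Lambda$ be a finitely generated submonoid of a lattice. A finite set of generators gives a surjection $\phi:\Cc[\mathbf y]\to\Cc[\Lambda]$. A linear functional $w$ on the lattice defines initial ideals in $\Cc[\Lambda]$, and its values on the generators form a weight $\tilde w$ for $\Cc[\mathbf y]$.

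\begin{lemma}\label{lem-monomial}
For any ideal $K\subseteq\Cc[\Lambda]$, we have $\ini_{\tilde w}(\phi^{-1}K)=\phi^{-1}(\ini_wK)$.
\end{lemma}

\begin{proof}
For a polynomial $F$, the element $\phi(\ini_{\tilde w}F)$ is either zero or $\ini_w\phi(F)$. This gives one inclusion. The kernel of $\phi$ is $\tilde w$-homogeneous, so it lies in the left side. Lifting $f\in K$ term by term gives $F\in\phi^{-1}K$ with $\phi(\ini_{\tilde w}F)=\ini_wf$, and the other inclusion follows.
\end{proof}

\subsection{Valuations}
Let $X=V(I)\subseteq\Pp^r$ have homogeneous coordinate ring $A$, and put $L=\OO_X(1)$. We write line bundles additively, so $A_k=H^0(X,kL)$ for large $k$. Let $v$ be a real valuation of $\Cc(X)$ which is trivial on $\Cc$. We evaluate $v$ on sections by trivializing $L$ at the center of $v$, and we set $w(v)=(v(x_0),\dots,v(x_r))$.

The subspaces $\{f\in A_k\mid v(f)\ge t\}$ filter $A$. The associated graded algebra $\gr_vA$ is a domain with the Hilbert function of $A$. Sending each variable to its initial form gives a homomorphism
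\[
\psi_v:\Cc[x_0,\dots,x_r]/\ini_{w(v)}(I)\longrightarrow\gr_vA.
\]
No monomial is sent to zero, so $w(v)\in\Trop(I)$.

\begin{definition}
The valuation $v$ is \emph{adapted} if $\psi_v$ is surjective, that is, if every space $\{f\in A_k\mid v(f)\ge t\}$ is spanned by monomials.
\end{definition}

In this case the largest value of $v$ on $A_k\setminus\{0\}$ is $k\max_iv(x_i)$. The next lemma is a form of the correspondence between Khovanskii bases and prime cones in \cite{KM}.

\begin{lemma}\label{lem-adapted}
If $v$ is adapted, then $\ini_{w(v)}(I)$ is prime. Conversely, if this ideal is prime and the image of $\psi_v$ has Krull dimension $\dim A$, then $v$ is adapted.
\end{lemma}

\begin{proof}
By (T3), the map $\psi_v$ is injective if and only if it is surjective. This gives the first claim. For the second, a proper quotient of a finitely generated domain has smaller dimension, so $\psi_v$ is injective.
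\end{proof}

\section{GIT Quotients}\label{sec-git}

Here we prove Theorem \ref{thm-A} and show that its last assertion needs connectedness. Let $S=\Cc[x_1,\dots,x_n]$ be graded by the character group $G$ of $H$, with homogeneous variables, and let $A=S/I$ for a homogeneous prime $I$. By Gordan's lemma, $S^{(\alpha)}$ is the algebra of a finitely generated monoid. We present $A^{(\alpha)}=S^{(\alpha)}/I^{(\alpha)}$ by any finite set of generators of this monoid. The use of monomial generators together with (T1) follows \cite{CM}.

\begin{proof}[Proof of Theorem \ref{thm-A}]
The variety $\Spec A^{(\alpha)}$ is the closure of the image of $X\times\Aa^1$ under a monomial map. By (T1), its tropical points are the weights induced by $\Trop(I)\times\Rr$. The initial ideal of a homogeneous ideal is computed one graded piece at a time. So by Lemma \ref{lem-monomial}, the degeneration of $A^{(\alpha)}$ at a point induced by $w\in\Trop(I)$ is $B^{(\alpha)}$, where $B=S/\ini_w(I)$. If $B$ is a domain, then so is $B^{(\alpha)}\subseteq B[t]$. This proves the first assertion.

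Now let $H$ be a torus. We may assume that the degrees of the variables generate $G\cong\Zz^r$. Fix $w\in\Trop(I)$ and suppose that every $B^{(\alpha)}$ is a domain. We must show that $B$ is one. The nilradical of $B$ is homogeneous, and $B_\beta$ is the degree one part of the domain $B^{(\beta)}$. Hence $B$ is reduced.

Let $\pp$ be a minimal prime of $B$. It is homogeneous because $G$ is torsion free, and $\dim B/\pp=\dim X$ by (T2). Let $y$ be the product of the variables outside $\pp$, let $\alpha=\deg y$, and let $r'$ be the rank of the group generated by the degrees of these variables. Inverting $yt$ in $(B/\pp)^{(\alpha)}$ gives $((B/\pp)_y)_0[(yt)^{\pm1}]$. Therefore
\[
\dim(B/\pp)^{(\alpha)}=\dim X-r'+1.
\]
Put $x=x_1\cdots x_n$. The algebra $A^{(\alpha)}$ lies in $(A_x)_0[yt]$, so (T2) gives
\[
\dim B^{(\alpha)}=\dim A^{(\alpha)}\le\dim X-r+1.
\]
The domain $B^{(\alpha)}$ surjects onto $(B/\pp)^{(\alpha)}$, and $r'\le r$. It follows that $r'=r$ and that the surjection is an isomorphism.

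Since $r'=r$, the character $\alpha$ is interior to the cone spanned by the degrees of all the variables. So some monomial of degree $k\alpha$, with $k>0$, involves every variable. It is nonzero in $B$, and hence in $B/\pp$. Thus no minimal prime of $B$ contains a variable, and the reduced ring $B$ embeds in $B_x$. Finally, $B_x$ is a Laurent polynomial ring over $(B_x)_0$, and $(B_x)_0$ lies in a localization of the domain $B^{(\deg x)}$.
\end{proof}

\begin{corollary}\label{cor-git}
If $X$ is well-poised, then $X\sslash_\alpha H$ has an embedding by monomials in some $\Aa^a\times\Pp^b$ whose ideal is well-poised. If $A_0=\Cc$, one may take $a=0$.
\end{corollary}

\begin{proof}
Replace $\alpha$ by a multiple for which $S^{(\alpha)}$ is generated in degrees $0$ and $1$. If $A_0=\Cc$, the generators of degree $0$ are nonzero constants on $X$ and can be deleted.
\end{proof}

The multiple depends only on $\alpha$ and the weights of the action, and not on $X$. Nonconstant invariants occur, for instance, on the total spaces of the hypertoric varieties in \cite[Section 5.2]{CM}.

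\begin{example}\label{ex-quadric}
Let $I=\langle x^2+y^2+z^2\rangle$, graded by $\Zz^3/\langle2e_1-2e_2,2e_2-2e_3\rangle$. Up to symmetry, the only nontrivial tropical degeneration is $B=\Cc[x,y,z]/\langle x^2+y^2\rangle$, so $I$ is not well-poised. A homogeneous element of $B$ is a monomial times a polynomial in $x^2$ and $z^2$, and a product of two such nonzero elements is nonzero. Hence every $A^{(\alpha)}$ is well-poised.
\end{example}

\section{Semi-canonical Embeddings}\label{sec-lift}

We recall the embeddings of \cite[Section 4.1]{CM} in homogeneous coordinates, and then prove Theorem \ref{thm-B}.

Let $S=\Cc[x_0,\dots,x_m]$ and $Y=V(I)\subseteq\Pp^m$. Let $M$ and $N$ be dual lattices and $\sigma\subseteq N_\Qq$ a pointed cone. Let $\Delta_0,\dots,\Delta_m$ be nonempty rational polyhedra with tail cone $\sigma$ such that $\sum_i\Delta_i\subsetneq\sigma$. For $u\in\sigma^\vee\cap M$, set
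\[
\Delta_i(u)=\min\langle u,\Delta_i\rangle,\qquad e(u)=(\lfloor\Delta_i(u)\rfloor)_{i=0}^m,\qquad d(u)=\sum_ie_i(u).
\]
The function $e$ is superadditive. Since $0\notin\sum_i\Delta_i$, we have $d(ku)\to\infty$ as $k\to\infty$ for $u$ interior to $\sigma^\vee$. The ambient toric variety has monoid
\[
\Lambda=\Big\{(a,u)\in\Zz^{m+1}\times(\sigma^\vee\cap M)\ \Big|\ \sum_ia_i=0,\ a_i+\Delta_i(u)\ge0\text{ for all }i\Big\}.
\]
For $f\in S_{d(u)}$, write $[f]_u=x^{-e(u)}f\chi^u$. These elements form the part of $\Cc[\Lambda]$ of degree $u$, and
\begin{equation}\label{eq-product}
[f]_u[g]_{u'}=[x^cfg]_{u+u'},\qquad c=e(u+u')-e(u)-e(u')\ge0.
\end{equation}
A homogeneous ideal $K\subseteq S$ therefore gives an ideal $K_\Lambda=\bigoplus_u[K_{d(u)}]_u$ of $\Cc[\Lambda]$. The \emph{semi-canonical embedding} of $X(\D)=\Spec\Cc[\Lambda]/I_\Lambda$ is given by a Hilbert basis of $\Lambda$, and we denote its ideal by $J_\D$. For projectively normal $Y$ this is the construction of \cite{CM}, but we will not need normality.

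\begin{theorem}\label{thm-lift}
The points of $\Trop(J_\D)$ are the weights induced by pairs $(w,\nu)\in\Trop(I)\times N_\Rr$. For such a pair, put $K=\ini_w(I)$. The corresponding initial ideal of $J_\D$ is prime if and only if there is a homogeneous prime $P\subseteq S$ with
\[
K_{d(u)}=P_{d(u)}\quad\text{for all }u\in\sigma^\vee\cap M.
\]
\end{theorem}

\begin{proof}
Put $x=x_0\cdots x_m$. If $P$ is a homogeneous prime containing no monomial, then $P_\Lambda$ is the contraction of the prime ideal $PS_x[M]$, so it is prime. For $P=I$, this shows that $X(\D)$ is the closure of a monomial image of $\Spec\,(S/I)_x[M]$. The first claim now follows from (T1). Computing degree by degree gives $\ini_{(w,\nu)}(I_\Lambda)=K_\Lambda$. By Lemma \ref{lem-monomial}, we must decide when $K_\Lambda$ is prime.

Suppose that $P$ exists. It contains no monomial, because $K$ contains none and $d$ is unbounded. So $K_\Lambda=P_\Lambda$ is prime.

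Conversely, suppose that $K_\Lambda$ is prime, and put $P=(K:x^\infty)$. Let $f\in P_{d(u)}$. As $d$ is unbounded, there is a monomial $g$ of some degree $d(u')$ with $fg\in K$. By \eqref{eq-product} we have $[f]_u[g]_{u'}\in K_\Lambda$, while $[g]_{u'}\notin K_\Lambda$. Hence $f\in K$, which proves that $K_{d(u)}=P_{d(u)}$.

It remains to see that $P$ is prime. Let $f$ and $g$ be homogeneous with $fg\in P$. Multiplication by $x_0$ does not affect membership in $P$, so we may assume that their degrees are $d(u)$ and $d(u')$. Then $[f]_u[g]_{u'}$ lies in the prime ideal $P_\Lambda=K_\Lambda$, so $f\in P$ or $g\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The criterion is Theorem \ref{thm-lift}. If $Y$ is well-poised, it holds with $P=K$. For the converse, the divisor $[1,\infty)\otimes H_0|_Y$ gives the affine cone over $Y$.
\end{proof}

For a single $\D$, primality of the lift forces the projective scheme of $\ini_w(I)$ to be integral. The remaining conditions concern finitely many degrees. The next example shows that they cannot be ignored.

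\begin{example}
Let $a,b,c$ be pairwise independent linear forms on $\Pp^1$ with sum zero. Embed $Y=\Pp^1$ in $\Pp^8$ by $a^4,b^4,c^4$ and the six monomials of type $a^3b$. These span all quartics. Up to scaling and adding a constant, the nonzero tropical points are $w(v)$, where $v$ is the order at a zero of $abc$. The coordinates have orders $0,1,3,4$ there. So $\psi_v$ is bijective in every degree except $1$. Thus $Y$ is not well-poised, and $X(\D)$ is well-poised exactly when $d$ omits the value $1$.
\end{example}

\begin{remark}
The condition $\deg\ini_w(g)=\deg g$ of \cite[Theorem 1.4]{CM} is imposed in the chart $x_0=1$. It has to be supplemented by a condition excluding components in the other coordinate hyperplanes. For $g=t_1t_2^2-t_1^2-1$ and $w=(-2,-1)$, the initial form $t_1(t_2^2-t_1)$ has degree three and is prime in the Laurent ring. However, the projective degeneration $V(x_1(x_2^2-x_0x_1))$ is reducible, so the lift is never prime.
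\end{remark}

\section{Chow Quotients}\label{sec-chow}

We first use Theorem \ref{thm-A} to study the coordinate strata of a well-poised projective variety. We then apply the results to $\Mb_{0,n}$ and to quartic del Pezzo surfaces, proving Theorems \ref{thm-D} and \ref{thm-C}.

\subsection{Faces of a well-poised variety}
Throughout this subsection, $X=V(I)\subseteq\Pp^r$ is well-poised.

\begin{definition}
For $p\in X$, let $X(p)$ be the scheme-theoretic intersection of $X$ with all coordinate hyperplanes through $p$. The finitely many schemes $X(p)$ are the \emph{faces} of $X$. A face of dimension zero is a \emph{vertex}.
\end{definition}

\begin{lemma}\label{lem-faces}
The faces of $X$ have the following properties.
\begin{enumerate}
\item Each face is a variety, and it is well-poised in the smallest coordinate subspace containing it.
\item Each irreducible component of the zero locus in $X$ of a set of monomials is a face. In particular, components of intersections of faces are faces, and each face contains a vertex.
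\item If $X$ is smooth and $Z\ne X$ is a face, then the order of vanishing $\ord_Z$ is adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a discrete valuation $v$ with center $p$, and put $w=w(v)$. Then $w\ge0$, and $w_i>0$ exactly when $x_i(p)=0$. The ideal $\ini_w(I)$ is prime, and it is well-poised by (T3). Grade its quotient ring $B$ by $w$. Then $B_0$ is obtained from the coordinate ring of $X$ by setting the variables vanishing at $p$ equal to zero, so $X(p)=\Proj B_0$. The ring $B_0=B^{(-1)}$ is a domain, and it is well-poised by Theorem \ref{thm-A}.

(2) Let $p$ be a general point of a component $Z$. Then $X(p)$ contains $Z$ and lies in the zero locus. It is irreducible by (1), so it equals $Z$. A face of positive dimension meets a coordinate hyperplane not containing it, so minimal faces are points.

(3) By (1), the coordinates vanishing on $Z$ generate its ideal sheaf. So those of order one span the conormal space at the generic point of $Z$. The ratios of the coordinates of order zero generate $\Cc(Z)$. Hence the image of $\psi_{\ord_Z}$ has dimension $1+\dim Z+\operatorname{codim}Z$, and Lemma \ref{lem-adapted} applies.
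\end{proof}

\begin{lemma}\label{lem-curve}
Let $\Gamma$ be a face of dimension one and $q\in\Gamma$ a vertex. Then $\Gamma$ has one branch at $q$, and some coordinate vanishes on $\Gamma$ only at $q$. Moreover, $\Gamma$ contains at least two vertices.
\end{lemma}

\begin{proof}
We may assume that $X=\Gamma$. Let $v$ be the order along a branch at $q$. The numbers $v(x_i)$ are not all equal, so $v$ is adapted by Lemma \ref{lem-adapted}. It takes $\dim A_k=k\deg\Gamma+O(1)$ distinct nonnegative integer values on $A_k$. Hence $v(x_i)\ge\deg\Gamma$ for some $i$, and this coordinate has no other zero on the normalization. A zero of a coordinate which does not vanish at $q$ is a second vertex.
\end{proof}

\subsection{The moduli space of pointed rational curves}
A \emph{boundary section} of a line bundle on $\Mb_{0,n}$ is a section with no zero on $M_{0,n}$. We write $\delta_I=\delta_{I^c}$ for the boundary divisors. The main step concerns six points.

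\begin{proposition}\label{prop-six}
Let $L$ be ample on $\Mb_{0,6}$, and let $p=\delta_{12}\cap\delta_{34}\cap\delta_{56}$. For all sufficiently divisible $k$ there is a $t$ such that the space of sections of $kL$ of order at least $t$ at $p$ is not spanned by boundary sections.
\end{proposition}

\begin{proof}
We will find an effective boundary $\Qq$-divisor in the class of $L$ whose order at $p$ is as large as possible, and then perturb it by a principal divisor.

\emph{Boundary divisors in the class of $L$.}
As in \cite{Fed}, we describe these by weights on the edges of a complete graph. Write
\[
D=\sum t_{ij}\delta_{ij}+\sum s_I\delta_I,
\]
where the second sum runs over the ten splits into two triples, and $s_I=s_{I^c}$. The numbers
\[
d_i=\sum_{j\ne i}t_{ij},\qquad m_{ijk}=t_{ij}+t_{ik}+t_{jk}-s_{ijk}
\]
are the degrees of $D$ on a fiber of the $i$th forgetful map and on a boundary curve (see \cite{KMc} for these intersection numbers). So they depend only on the class of $D$. They span a space of at least $6+10$ independent linear forms. Since $\Pic(\Mb_{0,6})$ has rank $16$ and is generated by the boundary \cite{Kee}, they determine the class.

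From now on, $D$ is a $\Qq$-divisor in the class of $L$, not necessarily effective. Positivity on the boundary curves gives $m_I>0$ and
\[
t_{ab}+s_{ija}+s_{ijb}>t_{ij}+t_{kl}\qquad\text{for }\{i,j,k,l,a,b\}=\{1,\dots,6\}.
\]
In particular,
\begin{align}
t_{56}&>t_{13}+t_{24}-s_{135}-s_{245},\label{eq-t}\\
s_{123}&>t_{i3}+t_{4k}-t_{i'k'}-s_{i3k'}\qquad(\{i,i'\}=\{1,2\},\ \{k,k'\}=\{5,6\}).\label{eq-s}
\end{align}
We also use the images of these inequalities under the group $W$ of permutations preserving the matching $12|34|56$. Call a split \emph{transversal} if it separates all three pairs. The group $W$ is transitive on the four transversal splits, and on the six others. Each transversal split occurs as $i3k'$ in exactly one of the four inequalities \eqref{eq-s}.

Arrange sixteen of the coefficients in a matrix:
\[
\Phi(D)=\begin{pmatrix}
-s_{135}&t_{13}&t_{15}&t_{35}\\
t_{24}&-s_{245}&t_{45}&t_{25}\\
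t_{26}&t_{36}&-s_{236}&t_{23}\\
t_{46}&t_{16}&t_{14}&-s_{146}
\end{pmatrix}.
\]
Its row sums are $(r_a)=(m_{135},m_{245},m_{236},m_{146})$, and its column sums are $(c_a)=(m_{246},m_{136},m_{145},m_{235})$. Put $\rho=\sum r_a=\sum c_a$. The \emph{remaining coefficients} are $t_{12},t_{34},t_{56}$ and the six nontransversal $s_I$. They are determined by $\Phi(D)$ together with the $d_i$ and $m_I$. Boundary divisors in the class of $L$ form an affine space of dimension $25-16=9$, and so do the matrices with these row and column sums. Hence each such rational matrix is $\Phi(D)$ for a unique $D$. Writing $|\Phi|$ for the sum of the entries off the diagonal, we have
\[
\ord_pD=t_{12}+t_{34}+t_{56}=\tfrac12\sum d_i-|\Phi(D)|.
\]

\emph{Two rational functions.}
Let $z_1,\dots,z_6$ be the marked points, and put $z_{ij}=z_i-z_j$. For a matching $ij|kl|ab$, let $Q_{ij|kl|ab}$ be the determinant of the coefficients of the three monic quadratics with these pairs of roots. It is an $\mathrm{SL}_2$-invariant of degree one in each point, and it defines a Keel--Vermeire divisor. It vanishes whenever the three quadratics have a common root. Set
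\[
h_1=\frac{Q_{12|34|56}^3\,z_{12}z_{34}z_{56}}{\prod_{i<j,\ ij\ne12,34,56}z_{ij}},\qquad
h_2=\frac{Q_{14|23|56}}{z_{13}z_{24}z_{56}}.
\]
These are regular functions on $M_{0,6}$. Their order along $\delta_I$ is their order along the diagonal on which the $z_i$, $i\in I$, coincide.

Neither function has a pole along a transversal $\delta_I$. For $h_1$, the denominator has order three there, and $Q_{12|34|56}$ vanishes. For $h_2$, the denominator has order one on the diagonals $135$ and $245$, where the numerator vanishes, and it has order zero on $236$ and $146$.

The function $h_1$ vanishes on the three boundary divisors through $p$, so $\ord_ph_1>0$. Near $p$, the only pole of $h_2$ is a simple pole along $\delta_{56}$. Its numerator vanishes when $z_1=z_2$ and $z_3=z_4$. So its divisor of zeros contains the curve $\delta_{12}\cap\delta_{34}$, and $\ord_ph_2\ge0$.

\emph{Case 1: $r_a+c_a<\rho$ for all $a$.}
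By Hall's theorem, a nonnegative rational matrix with zero diagonal and given nonnegative margins exists when $r_a+c_a\le\rho$ for all $a$. Apply this to the margins $r_a-3\epsilon$ and $c_a-3\epsilon$, and add $\epsilon$ to each entry off the diagonal. We get a matrix $\Phi(D)$ with zero diagonal and all other entries positive.

These twelve entries fall into three classes, according to which two of the pairs $12,34,56$ their indices meet. Each class has one entry in every row and column. Adding to the classes three constants with sum zero, we may assume that the classes have the same least entry, which is positive. Now \eqref{eq-t} gives $t_{56}>0$. Choosing $t_{i'k'}$ least in its class, \eqref{eq-s} gives $s_{123}>0$. By symmetry, all remaining coefficients are positive.

Thus $D$ is effective and $|\Phi(D)|=\rho$. Any effective boundary divisor $D'$ in the class has $|\Phi(D')|\ge\rho$, so $\ord_pD'\le\ord_pD$. On the other hand, $D+\epsilon\dv h_1$ is effective for small rational $\epsilon>0$, and it has larger order at $p$. Clearing denominators proves the proposition in this case.

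\emph{Case 2: $r_a+c_a\ge\rho$ for some $a$.}
The number $r_a+c_a$ is $m_I+m_{I^c}$ for the $a$th transversal split, and these four numbers sum to $2\rho$. Using $W$, we may assume that $a=1$. Put $\theta=r_1+c_1-\rho\ge0$, and define $D$ by
\[
\Phi(D)=\begin{pmatrix}
0&c_2&c_3&c_4+\theta\\
r_2&0&0&0\\
r_3&0&0&0\\
r_4+\theta&0&0&-\theta
\end{pmatrix}.
\]
By \eqref{eq-t} and its images, $t_{56}$, $t_{34}$ and $t_{12}$ exceed the sums of the entries of the principal submatrices on $\{1,2\}$, $\{1,3\}$ and $\{1,4\}$, respectively. So they are positive. For a nontransversal $s_I$, use the inequality of type \eqref{eq-s} in which the split $135|246$ occurs. Its two added terms are indexed by pairs within one side of that split, so they are positive. Its two subtracted terms vanish. Hence $D$ is effective, and all remaining coefficients are positive.

Let $D'$ be any effective boundary divisor in the class. Then $|\Phi(D')|$ is the sum of $r_1+c_1+2s'_{135}$ and the entries outside the diagonal, the first row and the first column. So $\ord_pD'\le\ord_pD$. If equality holds, those entries vanish, and therefore $t'_{13}\ge c_2$ and $t'_{24}\ge r_2$. The identity
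\[
d_1+d_2+d_3+d_4-d_5-d_6=2\ord_pD'-4t'_{56}+2(t'_{13}+t'_{14}+t'_{23}+t'_{24})
\]
then gives $t'_{56}\ge t_{56}$.

Consequently, every boundary section of $kL$ of order at least $k\ord_pD$ at $p$ vanishes to order at least $kt_{56}$ along $\delta_{56}$, and so does every linear combination of them. But $h_2$ can have poles only along $\delta_{13}$, $\delta_{24}$, $\delta_{56}$ and the nontransversal $\delta_I$. So $D+\epsilon\dv h_2$ is effective for small rational $\epsilon>0$. Its order at $p$ is at least $\ord_pD$, while its multiplicity along $\delta_{56}$ is $t_{56}-\epsilon$. Clearing denominators completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
The ideal $I_{\Mb_{0,4}}$ is generated by a linear form. The ideal $I_{\Mb_{0,5}}$ is the Pl\"ucker ideal of $\mathrm{Gr}(2,5)$, which is well-poised \cite{SS}. So (3) implies (1). By \cite[Theorem 1.2]{GM} and Corollary \ref{cor-git}, (1) implies (2).

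Suppose that (2) holds for some $n\ge6$. For distinct $i,j,k$, consider the curve in $\Mb_{0,n}$ obtained by attaching a fixed curve with the other markings to a varying fourth point of a line marked by $i,j,k$. The only boundary divisors which meet it without containing it are $\delta_{ij},\delta_{ik},\delta_{jk}$, and each meets it in one point. Some ratio of coordinates is nonconstant on this curve, so it has both a zero and a pole there. Hence at least two of these three divisors lie in coordinate hyperplanes. They are faces by Lemma \ref{lem-faces}(2).

In particular some $\delta_{ij}\cong\Mb_{0,n-1}$ is a face, and Lemma \ref{lem-faces}(1) shows that (2) holds for $n-1$. So we may assume that $n=6$. The pairs $ij$ for which $\delta_{ij}$ is not a face are disjoint. There are at most three of them, and each lies in three of the fifteen perfect matchings. After relabeling, $\delta_{12}$, $\delta_{34}$ and $\delta_{56}$ are therefore faces. Their intersection $p$ is a vertex, so $\ord_p$ is adapted by Lemma \ref{lem-faces}(3). This contradicts Proposition \ref{prop-six}.
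\end{proof}

\subsection{Quartic del Pezzo surfaces}
The quintic del Pezzo surface $\Mb_{0,5}$ has well-poised embeddings. We show that one very general blow-up destroys this property, for every choice of polarization and coordinates.

\begin{theorem}\label{thm-dp}
A very general del Pezzo surface $Y$ of degree four has no well-poised embedding in a projective space.
\end{theorem}

Recall that $Y$ contains sixteen lines, which generate its cone of curves, and ten pencils of conics. Here degrees refer to $-K=-K_Y$. Two distinct conic classes have intersection number $1$, unless their sum is $-K$. Suppose that $Y$ has a well-poised embedding with hyperplane class $L$.

For a point or irreducible curve $Z$ and an effective rational class $D$, let $\mu_Z(D)$ be the supremum of $\ord_Z$ on effective $\Qq$-divisors of class $D$. This function is homogeneous and superadditive.

\begin{lemma}\label{lem-test}
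Let $Z\ne Y$ be a face, and let $\Gamma$ be an irreducible curve meeting $Z$. If $L\cdot\Gamma<\mu_Z(L)$, then $\Gamma$ is a face.
\end{lemma}

\begin{proof}
Since $\ord_Z$ is adapted, some coordinate has order $\mu_Z(L)$ along $Z$. This exceeds its degree on $\Gamma$, so it vanishes on $\Gamma$. Apply Lemma \ref{lem-faces}(2).
\end{proof}

Among the contractions $Y\to\Pp^2$, choose one whose line class $H$ minimizes $d=L\cdot H$. Let $E_1,\dots,E_5$ be the exceptional curves, over points $p_1,\dots,p_5$, ordered so that
\[
L=dH-\sum m_iE_i,\qquad m_1\ge\dots\ge m_5>0.
\]
A Cremona transformation shows that $d\ge m_1+m_2+m_3$. The lines are the $E_i$, the curves $\ell_{ij}=H-E_i-E_j$, and $Q=2H-\sum E_i$. Put $C_i=H-E_i$ and $B=-K+E_5$. Then
\begin{equation}\label{eq-L}
L=(d-m_1-m_2-m_3)H+\sum_{j=1}^3(m_j-m_4)C_j+(m_4-m_5)B+m_5(-K).
\end{equation}
All coefficients are nonnegative, and the last is positive.

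\begin{lemma}\label{lem-mu}
If $p$ lies on a line, then $\mu_p(L)>L\cdot C_i$ for $i=1,2$. If $L$ is not a multiple of $-K$, then $\mu_p(L)>L\cdot C_1$ for every $p\in Y$.
\end{lemma}

\begin{proof}
Each pencil of conics has a member through $p$, as does $|H|$. The class $-K$ is a sum of two conic classes, and
\[
2B=C_1+\dots+C_4+(2H-E_1-\dots-E_4)
\]
is a sum of five. Hence $\mu_p(D)\ge D\cdot C_i$ for $i=1,2$ and for each class $D$ in \eqref{eq-L}. The inequality is strict for $D=B$ and for $D=C_i$.

We have $-3K=2Q+\sum_jC_j$, and every line plays the role of $Q$ for some contraction. So $\mu_p(-K)\ge7/3>2$ if $p$ lies on a line. This proves the first claim.

The second claim is clear if $C_1$ or $B$ occurs in \eqref{eq-L}. Otherwise $L$ is a positive combination of $H$ and $-K$. We can then split off a small multiple of $2H-K=\sum_jC_j$. This class has $\mu_p\ge5$, while its degree on $C_1$ is $4$.
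\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dp}]
We produce more and more faces, until there are infinitely many.

\emph{Step 1: some line or smooth conic is a face.}
Suppose not, and let $p$ be a vertex. Applying Lemmas \ref{lem-test} and \ref{lem-mu} to a component through $p$ of a member of $|C_1|$, we see that $L=-mK$ for some $m$. We also see that no vertex lies on a line, since a line has $L$-degree $m<\mu_p(L)$.

The blow-up of $Y$ at $p$ is therefore a smooth cubic surface. The anticanonical curves singular at $p$ form a pencil, which becomes a conic bundle on the cubic. So the sections of $kL$ of order at least $2km$ at $p$ are the forms of degree $km$ in two generators of this pencil. For large $k$ this space is spanned by monomials. Hence at least two members of the pencil lie in the union of the coordinate hyperplanes. Their components are faces, so these members are integral. They have arithmetic genus one, and by Lemma \ref{lem-curve} they have an ordinary cusp at $p$. Their intersection number is four, so they meet only at $p$.

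Let $\Gamma$ be one of them. For each vertex $q\ne p$ on $\Gamma$, Lemma \ref{lem-curve} gives $L|_\Gamma\cong\OO_\Gamma(4mq)$. Since $\Pic^0(\Gamma)\cong\Cc$ is torsion free, there is exactly one such $q$. The two cuspidal faces at $q$ meet only at $q$, so one of them misses $p$. It meets $\Gamma$ only in vertices, hence only at $q$, with multiplicity four. But $\Gamma$ is smooth at $q$, and a smooth branch meets an ordinary cusp with multiplicity at most three. This is a contradiction.

\emph{Step 2: some line is a face.}
Suppose not. Then a smooth conic $Z$ is a face; let $C$ be its class. Let $a$ be the least $L$-degree of a line meeting $Z$. Since $C$ has degree $0$ or $1$ on each line, $L-aC$ is nef. If it were big, then $\mu_Z(L)>a$, and Lemma \ref{lem-test} would make a line a face. So $L=aC+bC'$ for another conic class $C'$, with $b>0$. If $C\cdot C'=1$, some line is orthogonal to both classes, contradicting ampleness. Hence $C+C'=-K$. The two pencils define a double cover $Y\to\Pp^1\times\Pp^1$, branched along a smooth curve $R$ of bidegree $(2,2)$.

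We claim that for each vertex $q\in Z$, the member of $|C'|$ through $q$ is a face and meets $Z$ only at $q$. Choose local coordinates $u_1,u_2$ at $q$ with $Z=V(u_1)$, and let $\nu(s)\in\Zz^2$ be the lexicographically least exponent of a section $s$. Intersecting with $C'$ and with $Z$ shows that $\nu(x_i)\in[0,a]\times[0,2b]$. The points $\nu(x_i)$ affinely span the plane: one coordinate is nonzero at $q$, one vanishes at $q$ but not on $Z$, and one vanishes on $Z$.

Let $v$ be the monomial valuation with weights $(1,\epsilon)$, for a small irrational $\epsilon>0$. The initial form of $x_i$ is a multiple of $u^{\nu(x_i)}$, so $v$ is adapted by Lemma \ref{lem-adapted}. The monomials of degree $k$ therefore take $\dim A_k$ distinct values of $\nu$, and these are all the values of $\nu$ on $A_k$. For rational $0\le a'<a$ the class $L-a'C$ is ample. By Serre vanishing, $k(a',2b)$ is a value of $\nu$ on $A_k$ for large divisible $k$. Letting $a'$ tend to $a$, we find that the corner $(a,2b)$ lies in the convex hull of the $\nu(x_i)$, so it is one of them. The corresponding coordinate has divisor $aZ+D$, where $D\in|bC'|$ meets $Z$ only at $q$. Thus $D$ is $b$ times the member of $|C'|$ through $q$. That member is smooth because no line is a face, and the claim follows.

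The claim also holds with $C$ and $C'$ exchanged. Each of these conics has at least two vertices, so we obtain two faces in $|C'|$ and two in $|C|$. A face in one pencil meets a face in the other only in vertices, and hence in a single point. So $R$ contains the four corners of a rectangle of rulings, which gives $\OO_R(2,0)\cong\OO_R(0,2)$. The double cover is determined by the Jacobian of $R$ and its point $\OO_R(1,-1)$, and we have shown that this point is $2$-torsion. Such surfaces depend on one modulus, whereas quartic del Pezzo surfaces depend on two. This is impossible for very general $Y$.

\emph{Step 3: all of the lines $E_i$ and $\ell_{ij}$ are faces.}
For two meeting lines $Z$ and $\Gamma$, put $\varphi(D)=\mu_Z(D)-D\cdot\Gamma$. The class $-2K$ is the sum of $3Z$ and the five lines meeting $Z$. So $\mu_Z(B)\ge\mu_Z(-K)\ge3/2$, and $\varphi(-K)>0$. In each of the following cases, $\varphi\ge0$ on $H$, on the $C_k$ with $k\le3$, and on $B$.
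\begin{itemize}
\item $(Z,\Gamma)=(Q,E_5)$. All these classes have degree zero on $\Gamma$.
\item $(Z,\Gamma)=(\ell_{ij},E_i)$. Only $C_i=\ell_{ij}+E_j$ and $B$ can have nonzero degree on $\Gamma$, and that degree is at most one.
\item $(Z,\Gamma)=(E_i,\ell_{ij})$. Those of $H$ and the $C_k$ which have nonzero degree on $\Gamma$ have degree one, and they remain effective after subtracting $E_i$. We have $B\cdot\Gamma=1$ unless $5\in\{i,j\}$, when it is $2$. If $i=5$, then $\mu_Z(B)\ge5/2$. If $j=5$, then $B=2E_i+\sum_{k\le4,\,k\ne i}\ell_{ik}$.
\end{itemize}
By \eqref{eq-L}, $\varphi(L)>0$ in these cases. So if $Z$ is a face, then $\Gamma$ is one too. Starting from any line, these implications reach all $E_i$ and $\ell_{ij}$.

\emph{Step 4: there are infinitely many faces.}
Choose affine coordinates on $\Pp^2$ such that $|C_1|$ and $|C_2|$ are the pencils $x=c$ and $y=c$, with $p_3=(0,0)$ and $p_4=(1,1)$. Then $\ell_{34}$ is the line $y=x$, and $\ell_{35}$ is a line $y=\lambda x$ with $\lambda\ne0$. There are only finitely many contractions and orderings of the $E_i$, so for very general $Y$ the number $\lambda$ is not a root of unity.

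Let $\Sigma_i\subseteq\Cc$ be the finite set of values $c$ for which the member of $|C_i|$ is a union of faces. By Step 3 it includes the values of the singular members, so $1\in\Sigma_1$. If $c\in\Sigma_1$, the member $x=c$ meets $\ell_{35}$ in a vertex. The member $y=\lambda c$ passes through this vertex. It is either singular, or a face by Lemmas \ref{lem-test} and \ref{lem-mu}. Hence $\lambda\Sigma_1\subseteq\Sigma_2$. The same argument with $\ell_{34}$ gives $\Sigma_2\subseteq\Sigma_1$. So $\Sigma_1$ contains all positive powers of $\lambda$, which is a contradiction.
\end{proof}

\subsection{A well-poised fourfold}
It remains to realize $Y$ as a Chow quotient. We use the following result from \cite[Section 2]{BHK}. For a torus acting on a normal projective variety, the normalized Chow quotient is the normalization of the main component of the inverse limit of the GIT quotients, and it suffices to use the linearizations of the powers of one ample bundle.

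\begin{proposition}\label{prop-fourfold}
The blow-up of $\Pp^1\times\Pp^1$ at any four distinct points $q_1,\dots,q_4$ is the normalized Chow quotient of a smooth rational well-poised projective fourfold by a diagonal torus action.
\end{proposition}

\begin{proof}
Let $T=(\Cc^\times)^2$ act on the last two factors of $(\Pp^1)^4$, and let $o_1,\dots,o_4\in\Pp^1\times\Pp^1$ be its fixed points on those factors. Let $X$ be the blow-up of $(\Pp^1)^4$ at the points $(q_a,o_a)$, with total exceptional divisor $E$. Choose $e\ge2$ such that $L=\OO(e,e,e,e)-E$ is ample.

The weights of $T$ on $H^0(X,kL)$ are lattice points $j$ of the square $[0,ke]^2$, whose corners $j_a$ correspond to the $o_a$. The weight space $V_{k,j}$ is identified with the forms of bidegree $(ke,ke)$ on the first two factors which vanish to order at least $k-\|j-j_a\|_1$ at each $q_a$. Since $e\ge2$, at most one of these four conditions is nontrivial. Each GIT quotient is therefore $\Pp^1\times\Pp^1$ or its blow-up at a single $q_a$, and all of these occur. So the normalized Chow quotient is the blow-up at all four points.

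We now embed $X$. Let $G_1,G_2\subseteq\Pp^1$ be finite sets of size at least two with all $q_a\in G_1\times G_2$, and put $G_3=G_4=\{0,\infty\}$. Fix a linear form for each point of each $G_i$. Call a section of $kL$ \emph{split} if it is a monomial in these forms. The exponent vectors of the split sections are the lattice points of a rational polyhedral cone. So we can choose $k_0$ such that $k_0L$ is very ample and every split section of $kk_0L$ is a product of $k$ split sections of $k_0L$.

Fix $g\in G_1\times\dots\times G_4$, and consider a space $V_{k,j}$ whose only possible condition is at $q_a$. For $i=1,2$, choose two distinct points of $G_i$ which include $g_i$ and the $i$th coordinate of $q_a$. A subset of the monomials in the four corresponding linear forms is a basis of $V_{k,j}$. Taking the union over $j$, we get a basis of $H^0(X,kL)$ consisting of split sections. Near the point $g$ of $(\Pp^1)^4$, they are units times pairwise distinct monomials in the local coordinates.

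In particular, the split sections of $k_0L$ embed $X$, and $T$ acts diagonally on them. A monomial valuation at $g$ with nonnegative weights takes, on a linear combination of our basis elements, the least of its values on the terms. So every such valuation is adapted. The tropical variety of the linear forms of $G_i$ consists of the constant vectors plus nonnegative multiples of a single coordinate vector. By (T1), each tropical point of $X$ is therefore $w(v)$ for one of these monomial valuations, up to a constant vector. Lemma \ref{lem-adapted} shows that $X$ is well-poised.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
If $c\le1$, the normalized Chow quotient and the GIT quotient for a general linearization are birational normal projective varieties of dimension at most one. They are isomorphic, so Corollary \ref{cor-git} applies.

For $c=2$, let $Y$ be a very general quartic del Pezzo surface. It is a blow-up of $\Pp^1\times\Pp^1$ at four points, so we may combine Theorem \ref{thm-dp} with the fourfold $X$ of Proposition \ref{prop-fourfold}.

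For $c\ge3$, the Segre embedding of $X\times\Pp^{c-2}$ is well-poised by Theorem \ref{thm-A}. Its normalized Chow quotient is $Y\times\Pp^{c-2}$. Suppose that the latter has a well-poised embedding, with hyperplane class $L_1\boxtimes\OO(b)$, and let $(y,z)$ be a vertex. For large $k$, let $s$ be a nonzero section of $kL_1$ of largest order $\mu$ at $y$. The sections on the product of order greater than $\mu$ at $(y,z)$ all vanish on $Y\times\{z\}$. They include $s\otimes f$ for every form $f$ of degree $kb$ vanishing at $z$. Hence $Y\times\{z\}$ is an irreducible component of their common zero locus. By Lemma \ref{lem-faces}, it is a face and is well-poised. This contradicts Theorem \ref{thm-dp}.
\end{proof}

Theorem \ref{thm-dp} allows arbitrary coordinates, while Theorem \ref{thm-D} is restricted to boundary sections. We do not know whether this restriction can be removed.

\begin{question}\label{q-open}
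For $n\ge6$, does $\Mb_{0,n}$ have a well-poised projective embedding in which some coordinate hyperplane meets $M_{0,n}$?
\end{question}

\begin{thebibliography}{BHK15}

\bibitem[AH06]{AH}
K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[BHK15]{BHK}
H.~B\"aker, J.~Hausen, and S.~Keicher, \emph{On Chow quotients of torus actions}, Michigan Math. J. \textbf{64} (2015); arXiv:1203.3759.

\bibitem[CM20]{CM}
J.~Cummings and C.~Manon, \emph{The well-poised property and torus quotients}, arXiv:2009.09105.

\bibitem[Fed14]{Fed}
M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\Mb_{0,n}$ and on $\Mb_g$}, arXiv:1407.7839.

\bibitem[GM10]{GM}
A.~Gibney and D.~Maclagan, \emph{Equations for Chow and Hilbert quotients}, Algebra Number Theory \textbf{4} (2010), 855--885.

\bibitem[IM17]{IM}
N.~Ilten and C.~Manon, \emph{Rational complexity-one $T$-varieties are well-poised}, arXiv:1704.01629.

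\bibitem[IW18]{IW}
N.~Ilten and M.~Wrobel, \emph{Khovanskii-finite valuations, rational curves, and torus actions}, arXiv:1807.08780.

\bibitem[Kap93]{Kap}
M.~Kapranov, \emph{Chow quotients of Grassmannians I}, in: I.~M.~Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem[Kee92]{Kee}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[KM19]{KM}
K.~Kaveh and C.~Manon, \emph{Khovanskii bases, higher rank valuations, and tropical geometry}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 292--336.

\bibitem[KMc13]{KMc}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\Mb_{0,n}$}, in: Handbook of Moduli, Vol.~II, International Press, 2013.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Grad. Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

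\bibitem[SS04]{SS}
D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004), 389--411.

\bibitem[Ver02]{Ver}
P.~Vermeire, \emph{A counterexample to Fulton's conjecture on $\Mb_{0,n}$}, J. Algebra \textbf{248} (2002), 780--784.

\end{thebibliography}

\end{document}
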